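# Formal group laws and bases of QSym over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg and Vassilieva proved that, when 2 is invertible, the enriched monomials form a basis of QSym with a deconcatenation coproduct and a signed block-shuffle product. Every formal group law $F$ defines a product rule of this kind. Earlier constructions realise the rule when $F$ is isomorphic to the multiplicative law. We show that, over any commutative ring, some basis of QSym obeys the rule if and only if $F$ has height one in every positive residue characteristic. We also determine when the coproduct can be taken to be deconcatenation. Over $\mathbb Z$ this is possible for a continuum of pairwise non-isomorphic laws. Over $\mathbb Z[1/2]$ we construct a basis that obeys the Grinberg–Vassilieva rule with all signs deleted and contains Hsiao's monomial peak functions with their original signs.

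## 1. Introduction

Throughout, $k$ is a nonzero commutative ring. We write QSym and Sym for the quasisymmetric and symmetric functions over $k$, and $M_\alpha$ for the monomial basis of QSym. A composition $\alpha$ has size $|\alpha|$ and length $\ell(\alpha)$. The *enriched monomials* are
$$\eta_\alpha=\sum_{\beta\text{ coarsens }\alpha}2^{\ell(\beta)}M_\beta .$$

The main result of [GV21] is that, if $2\in k^\times$, these form a basis of QSym with an explicit coproduct and product. The coproduct is deconcatenation. The product is a sum over shuffles in which $i+1$ parts of one composition may be merged with $i$ parts of the other, with sign $(-1)^i$.

More generally, let $F(x,y)=\sum f_{ij}x^iy^j$ be a commutative one-dimensional formal group law over $k$. The *$F$-rule* is
$$B_\alpha B_\beta=\sum\ \prod_{j=1}^r f_{\ell(\alpha^j),\,\ell(\beta^j)}\ \cdot B_{(|\alpha^1|+|\beta^1|,\ \dots,\ |\alpha^r|+|\beta^r|)} .\tag{1}$$
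The sum is over all $r\ge0$ and all factorisations $\alpha=\alpha^1\cdots\alpha^r$ and $\beta=\beta^1\cdots\beta^r$ in which, for each $j$, the factors $\alpha^j$ and $\beta^j$ are not both empty.

**Definition.** An *$F$-basis* is a basis $(B_\alpha)$ of QSym that satisfies (1), with $B_\alpha$ homogeneous of degree $|\alpha|$. It is a *Hopf $F$-basis* if also $\Delta B_\alpha=\sum_{\alpha=\beta\gamma}B_\beta\otimes B_\gamma$.

Put
$$F_{a,b}(x,y)=\frac{x+y+axy}{1-bxy}.$$
Then $(M_\alpha)$ is a Hopf basis for the multiplicative law $F_{1,0}$. The theorem of [GV21] says that $(\eta_\alpha)$ is a Hopf $F_{0,-1}$-basis when $2\in k^\times$. The $F_{0,1}$-rule is the rule of [GV21] with every sign replaced by $+$.

### Previous results

Grinberg and Vassilieva [GV24] extended their theorem to $F_{q-1,-q}$ over any ring in which $q+1$ is a unit. Jung and Oh [JO] gave a two-parameter version over $\mathbb C(q,t)$.

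Over fields of characteristic zero, Bouillot, Novelli and Thibon [BNT] linked these rules to formal group laws and constructed Hopf $F_{a,b}$-bases. Their method, like that of [FPT], applies to every law in characteristic zero. See also [Ho, HI, Ke].

The bases in [GV21, GV24, BNT] all have the *substitution form*
$$B_\alpha=\sum_{\alpha=\alpha^1\cdots\alpha^r}g_{\ell(\alpha^1)}\cdots g_{\ell(\alpha^r)}\,M_{(|\alpha^1|,\dots,|\alpha^r|)},\tag{2}$$
where the factors are nonempty and $g=\sum_{n\ge1}g_nx^n$ has $g_1\in k^\times$. Evaluating (1) at $(x_1,x_2,\dots)=(1,0,\dots)$ then gives
$$1+g(F(x,y))=(1+g(x))(1+g(y)).$$
So this construction reaches only laws that are isomorphic over $k$ to the multiplicative law.

On the structural side, Hazewinkel [H01, H04] proved the Ditters conjecture that QSym is a polynomial algebra over $\mathbb Z$. Further proofs, and extensions to quasi-shuffle algebras on other alphabets, are in [BR, GX, Ku]. These concern the laws $x+y+axy$.

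### New results

Let $Q_F$ be the free $k$-module on symbols $X_\alpha$, with product (1) and the deconcatenation coproduct. For a partition $\lambda$, let $m_\lambda$ be the sum of the $X_\alpha$ over the distinct rearrangements $\alpha$ of $\lambda$. Let $\Lambda_F$ be the span of the $m_\lambda$.

For a prime $p$, let $h_p$ be the coefficient of $x^p$ in $[p](x)=x+_F\cdots+_Fx$ ($p$ terms). Call $F$ *ordinary* if $h_p$ is a unit in $k/pk$ for every prime $p$. Equivalently, $F$ has height one over every residue field of positive characteristic.

**Theorem A.** *For every $k$ and $F$, the following are equivalent.*

1. *QSym has an $F$-basis.*
2. *$Q_F$ is a polynomial $k$-algebra.*
3. *$F$ is ordinary.*

*In that case $Q_F$ has free polynomial generators $G_w$ of degree $|w|$, indexed by the Lyndon compositions $w$, such that $X_w\equiv\gcd(w)\,G_w$ modulo products of elements of positive degree. The one-part generators $G_1,G_2,\dots$ generate $\Lambda_F$.*

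**Theorem B.** *For every $k$ and $F$, a Hopf $F$-basis exists if and only if $\Lambda_F\cong\mathrm{Sym}$ as graded Hopf algebras. This condition has the following explicit forms.*

*(a) Suppose that $k^\times\to(k/nk)^\times$ is onto for all $n\ge1$. This holds for fields, semilocal rings, $\mathbb Q$-algebras and rings of positive characteristic. Then a Hopf $F$-basis exists if and only if $F$ is ordinary.*

*(b) Suppose that $k$ has no additive torsion, and write $\log_F x=\sum_{m\ge1}\omega_mx^m/m$. Then a Hopf $F$-basis exists if and only if there are units $c_1,c_2,\ldots\in k^\times$ with*
$$\exp\Big(\sum_{m\ge1}c_{dm}\,\omega_m\,\frac{x^m}{m}\Big)\in k[[x]]\qquad\text{for all }d\ge1.$$

*(c) For $k=\mathbb Z$, a Hopf $F$-basis exists if and only if for every prime $p$ there is a sign $\varepsilon_p=\pm1$ with*
$$\omega_{pm}\equiv\varepsilon_p\,\omega_m\pmod{p^{\operatorname{ord}_p(m)+1}}\qquad\text{for all }m\ge1 .$$

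Hsiao's monomial peak functions [Hs] are $(-1)^{(|\alpha|-\ell(\alpha))/2}\eta_\alpha$, where all parts of $\alpha$ are odd. In [GV21] this sign was dropped because it is undefined for general $\alpha$. The next theorem shows that a different extension keeps it.

**Theorem C.** *Let $D=a^2-4b$. The law $F_{a,b}$ is ordinary if and only if $D$ is a unit modulo every prime. If $2D\in k^\times$, then formulas (5)–(7) below define an explicit Hopf $F_{a,b}$-basis $(B_\alpha)$. No square root of $D$ is needed. Moreover:*

- *For $(a,b)=(0,-1)$, we have $B_\alpha=\eta_\alpha$ for all $\alpha$.*
- *For $(a,b)=(0,1)$, we have $B_\alpha=(-1)^{(|\alpha|-\ell(\alpha))/2}\eta_\alpha$ whenever all parts of $\alpha$ are odd.*

*In particular, the sign-free version of the rule of [GV21] has a Hopf basis if and only if $2\in k^\times$.*

Over perfect fields we also describe $Q_F$ when no $F$-basis exists. Recall that, in characteristic $p$, the law $F$ has height $h$ if $[p](x)$ has order $p^h$, and height $\infty$ if $[p](x)=0$.

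**Theorem D.** *Let $k$ be a perfect field of characteristic $p$, and let $F$ have height $h$. Let $\lambda_j(n)$ count the Lyndon compositions of $n$ whose parts are all at least $p^{(h-1)j}$, where this bound is read as $1$ when $j=0$. Put $\mu_j(n)=\sum_{i\ge0}\lambda_j(n/p^i)$. Both functions are zero at non-integers. Then*
$$Q_F\cong\bigotimes_i k[x_i]/(x_i^{p^{e_i}}),\qquad 1\le e_i\le\infty,$$
*where $e_i=\infty$ means no relation, and for all $j\ge0$*
$$\#\{i:\deg x_i=n,\ e_i>j\}=\mu_j(n)-\mu_{j+1}(n/p).$$
*Two laws give isomorphic graded algebras if and only if they have the same height.*

Theorem C contains the theorem of [GV21], and Theorem A contains the Ditters–Hazewinkel theorem. Neither is used in the proofs. Section 7 gives laws that have Hopf bases but no basis of the form (2).

## 2. The Hopf algebra $Q_F$ and a Frobenius congruence

As in [BNT], let $N_F=k\langle Y_1,Y_2,\dots\rangle$ with $\deg Y_n=n$, and put $Y(t)=\sum_{n\ge1} Y_nt^n$. Define an algebra map $\Delta$ by
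$$\Delta Y(t)=F\big(Y(t)\otimes1,\ 1\otimes Y(t)\big).$$
Series in different tensor factors commute. Hence the formal group axioms make $N_F$ a connected graded cocommutative Hopf algebra.

Write $Y_\alpha=Y_{\alpha_1}\cdots Y_{\alpha_\ell}$. Expanding $\Delta Y_\gamma$ shows that the graded dual of $N_F$ is $Q_F$, with $(X_\alpha)$ dual to $(Y_\alpha)$. The graded dual of the abelianisation $k[Y_1,Y_2,\dots]$ is $\Lambda_F$. So $\Lambda_F$ is a Hopf subalgebra of $Q_F$. It is also a direct summand as a $k$-module. These constructions commute with change of base ring.

For $F=x+y+xy$ we have $Q_F=\mathrm{QSym}$, $\Lambda_F=\mathrm{Sym}$ and $N_F=\mathrm{NSym}$. In this case we write $S_n$ for $Y_n$. The series $\sigma(t)=1+\sum_{n\ge1}S_nt^n$ then satisfies $\Delta\sigma=\sigma\otimes\sigma$.

An $F$-basis is the same thing as a graded algebra isomorphism $Q_F\to\mathrm{QSym}$. A Hopf $F$-basis is the same thing as a graded Hopf isomorphism.

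We use two families of $k$-linear operators on $Q_F$.

- Let $\psi_nX_\alpha=X_{n\alpha}$, where every part is multiplied by $n$. By (1), $\psi_n$ is an injective algebra endomorphism. It preserves $\Lambda_F$, and $\psi_m\psi_n=\psi_{mn}$.
- For $g\in xk[[x]]$, let $\Phi_gX_\alpha$ be the right side of (2) with $X$ in place of $M$. These are the substitution operators of [Ho, FPT, HI]. The map $\Phi_g$ is the transpose of the algebra endomorphism $Y(t)\mapsto g(Y(t))$. Hence it preserves $\Lambda_F$, and $\Phi_g\Phi_{g'}=\Phi_{g\circ g'}$.

**Lemma 1.** *Let $p$ be a prime. Let $v_n$ be the coefficient of $(x_1\cdots x_p)^n$ in $x_1+_F\cdots+_Fx_p$, and put $v=\sum_{n\ge1} v_nx^n$. Then*
$$[p](x)\equiv v(x^p)\pmod p,\qquad X_\alpha^{\,p}\equiv\psi_p\Phi_vX_\alpha\pmod{pQ_F}.$$
*In particular, $v_1\equiv h_p \pmod p$ and $X_n^{\,p}-h_pX_{pn}\in p\Lambda_F$.*

*Proof.* The series $x_1+_F\cdots+_Fx_p$ is symmetric. Under cyclic rotation of the variables, its monomials fall into orbits of size $p$, apart from the fixed monomials $(x_1\cdots x_p)^n$. Setting all $x_i=x$ gives the first congruence.

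Dualising the iterated coproduct of $N_F$ writes $X_\alpha^p$ as a sum over arrays $(\alpha^{ij})_{i\le p,\,j\le r}$ of compositions. Each row concatenates to $\alpha$, and no column is entirely empty. An array contributes $X_\gamma$, where $\gamma_j=\sum_i|\alpha^{ij}|$. Its weight is the product over $j$ of the coefficients of $\prod_ix_i^{\ell(\alpha^{ij})}$ in $x_1+_F\cdots+_Fx_p$.

Rotating the rows does not change the contribution. So modulo $p$ only the arrays with equal rows remain, and these give $\psi_p\Phi_vX_\alpha$. The last assertion follows because $\Lambda_F\cap pQ_F=p\Lambda_F$. ∎

**Lemma 2.** *Let $F$ be ordinary. Let $A$ be $Q_F$ or $\Lambda_F$, and let $A_+$ be its part of positive degree. Then $\psi_n(A_+)\subseteq nA_++A_+^2$ for all $n\ge1$.*

*Proof.* First let $n=p$ be prime. Let $z$ be a basis element $X_\alpha$, respectively $m_\lambda$, of length $\ell\ge1$. The $p$-th power map is additive modulo $p$, so Lemma 1 gives
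$$z^p-\psi_p\Phi_vz\in A_+\cap pQ_F=pA_+ .$$
Now $\Phi_vz$ is $v_1^\ell z$ plus a combination of shorter basis elements of $A_+$. By induction on $\ell$, we get $v_1^\ell\psi_pz\in pA_++A_+^2$. Since $v_1$ is a unit modulo $p$, it follows that $\psi_pz\in pA_++A_+^2$.

If the claim holds for $m$ and $n$, then
$$\psi_{mn}(A_+)\subseteq\psi_m(nA_++A_+^2)\subseteq mnA_++A_+^2 .$$
This proves it for all $n$. ∎

## 3. Proof of Theorem A

A nonempty composition is *Lyndon* if it is lexicographically smaller than each of its proper nonempty suffixes. We use two classical facts [Re, Chapters 5 and 6].

- (Chen–Fox–Lyndon.) Every composition $\alpha$ is uniquely a weakly decreasing concatenation of Lyndon compositions. Let $\nu_w(\alpha)$ be the number of factors equal to $w$.
- (Radford.) The shuffle product of these factors is $\big(\prod_w\nu_w(\alpha)!\big)\,\alpha$ plus a combination of lexicographically smaller words of the same length.

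The use of $\psi_n$ and of Lyndon words with gcd $1$ follows Hazewinkel [H01, H04]. We replace his λ-ring argument by Lemma 2 and a determinant computation.

**Construction of the generators.** Suppose $F$ is ordinary. For a Lyndon composition $w$ with $d=\gcd(w)$, we have $X_w=\psi_dX_{w/d}$. By Lemma 2 we can choose $G_w$, homogeneous of degree $|w|$, with
$$X_w-\gcd(w)\,G_w\in (Q_F)_+^2 .\tag{3}$$
For $w=(n)$ we choose $G_n\in\Lambda_F$, using Lemma 2 for $\Lambda_F$.

**Step 1: $k$ has no additive torsion.** Embed $k$ in $K=k\otimes\mathbb Q$. Put
$$P^\alpha=\prod_wX_w^{\nu_w(\alpha)},\qquad G^\alpha=\prod_wG_w^{\nu_w(\alpha)} .$$

The product (1) is the shuffle product plus shorter terms. Order the compositions of $n$ by length and then lexicographically. By Radford's theorem, the matrix expressing $(P^\alpha)$ in the basis $(X_\alpha)$ is triangular, with diagonal entries $\prod_w\nu_w(\alpha)!$. So $Q_F\otimes_kK$ is the polynomial algebra on the $X_w$.

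By (3), $G^\alpha$ equals $\prod_w\gcd(w)^{-\nu_w(\alpha)}P^\alpha$ plus a combination of monomials $P^\beta$ with more Lyndon factors. Therefore the matrix expressing $(G^\alpha)_{|\alpha|=n}$ in the basis $(X_\alpha)_{|\alpha|=n}$ has determinant
$$\delta_n=\prod_{|\alpha|=n}\ \prod_w\frac{\nu_w(\alpha)!}{\gcd(w)^{\nu_w(\alpha)}}=\prod_{|\alpha|=n}\ \prod_w\ \prod_{j=1}^{\nu_w(\alpha)}\frac{j}{\gcd(w)} .$$

Let $C(m)$ be the number of compositions of $m$, with $C(0)=1$ and $C(m)=0$ for $m<0$. Deleting $j$ factors $w$ shows that exactly $C(n-j|w|)$ compositions of $n$ have $\nu_w\ge j$.

The Lyndon compositions are exactly the multiples $w=du$, where $d\ge1$ and $u$ is Lyndon with $\gcd(u)=1$. This representation is unique. Hence
$$\delta_n=\prod_u\ \prod_{d,j\ge1}\Big(\frac jd\Big)^{C(n-jd|u|)}=1,\tag{4}$$
because the factors for $(d,j)$ and $(j,d)$ cancel. This extends the classical identity $\prod_{\lambda\vdash n}\prod_i m_i(\lambda)!=\prod_{\lambda\vdash n}\prod_i\lambda_i$, where $m_i(\lambda)$ is the multiplicity of $i$ in $\lambda$.

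The matrix has entries in $k$ and determinant $1$. So the $G^\alpha$ form a $k$-basis, and $Q_F$ is the polynomial algebra on the $G_w$.

The monomials of degree $n$ in $G_1,G_2,\dots$ span a free direct summand of $Q_F$ that lies in $(\Lambda_F)_n$. It is therefore a direct summand of $(\Lambda_F)_n$. Both modules have rank equal to the number of partitions of $n$, so they coincide. Thus $\Lambda_F=k[G_1,G_2,\dots]$.

**Step 2: $k$ is arbitrary.** By Lazard's theorem [La], the universal commutative one-dimensional law is defined over a polynomial ring $L$ over $\mathbb Z$. With $h_p\in L$ taken for this law, put
$$R_p=L[y,z]/(h_py+pz-1).$$
Let $R$ be the tensor product over $L$ of all the $R_p$.

The localisations $R_p[1/p]=L[1/p][y]$ and $R_p[1/h_p]=L[1/h_p][z]$ are flat over $L$. The elements $p$ and $h_p$ generate the unit ideal of $R_p$. So each $R_p$ is flat over $L$, and hence so is $R$. In particular, $R$ has no additive torsion.

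The universal law is ordinary over $R$, so Step 1 applies to it. Since $F$ is ordinary, its classifying map $L\to k$ extends to $R\to k$. Base change along this map gives the required generators over $k$.

**The equivalences.** Suppose condition 3 holds. The multiplicative law is also ordinary, since its $h_p$ equals $1$. So $Q_F$ and QSym are polynomial algebras on generators of the same degrees. They are therefore isomorphic as graded algebras, which is condition 1.

Condition 1 implies condition 2, because we have just shown that QSym is polynomial.

Suppose condition 3 fails. Then some maximal ideal $\mathfrak m$ contains both a prime $p$ and $h_p$. By Lemma 1, the nonzero element $X_1$ of $Q_F\otimes_k k/\mathfrak m$ satisfies $X_1^p=0$. So condition 2 fails. ∎

## 4. Proof of Theorem B

**Lemma 3.** *The following are equivalent.*

*(i) A Hopf $F$-basis exists.*

*(ii) $\Lambda_F\cong\mathrm{Sym}$ as graded Hopf algebras.*

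*(iii) There is a $k$-algebra map $\zeta:\Lambda_F\to k$ with $\zeta(X_n)\in k^\times$ for all $n\ge1$.*

*They imply that $F$ is ordinary.*

*Proof.* (i)⇒(ii). A graded Hopf isomorphism $\mathrm{NSym}\to N_F$ induces one between the abelianisations. Now dualise.

(ii)⇒(iii). Since the coproducts are deconcatenation, the primitive elements of degree $n$ in $\Lambda_F$ and Sym are $kX_n$ and $kM_n$. So the isomorphism sends $X_n$ to a unit multiple of $M_n$. Compose it with evaluation at $(1,0,0,\dots)$.

(iii)⇒(i). Lemma 1 gives $\zeta(X_1)^p\equiv h_p\zeta(X_p)\pmod p$, so $F$ is ordinary. By Theorem A, $\zeta$ extends to an algebra map on $Q_F$: send $G_w$ to $0$ whenever $\ell(w)\ge2$.

Put $T_n=\sum_{|\alpha|=n}\zeta(X_\alpha)Y_\alpha$. Multiplicativity of $\zeta$ says that $T_0=1$ and $\Delta T_n=\sum_iT_i\otimes T_{n-i}$. So $S_n\mapsto T_n$ defines a graded Hopf map $\mathrm{NSym}\to N_F$. It is bijective, because $T_n$ is a unit times $Y_n$ plus a polynomial in $Y_1,\dots,Y_{n-1}$. Its transpose gives the Hopf $F$-basis
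$$B_\alpha=\sum_{\alpha=\alpha^1\cdots\alpha^r}\zeta(X_{\alpha^1})\cdots\zeta(X_{\alpha^r})\,M_{(|\alpha^1|,\dots,|\alpha^r|)},$$
where the factors are nonempty. ∎

The last step is the universal property of QSym from [ABS]. Lemma 3 proves the first assertion of Theorem B.

**Proof of (a).** Necessity is part of Lemma 3. Suppose $F$ is ordinary. By Theorem A, $\Lambda_F=k[G_1,G_2,\dots]$ and $X_n=nG_n+J_n$ with $J_n\in k[G_1,\dots,G_{n-1}]$. We choose the values $\zeta(G_n)$ inductively so that every $\zeta(X_n)$ is a unit. Start with $\zeta(G_1)=1$.

For $n>1$, provisionally set $\zeta(G_n)=0$. For each prime $p\mid n$, Lemma 1 gives
$$h_p\,\zeta(J_n)\equiv\zeta(X_{n/p})^p\pmod p .$$
So $\zeta(J_n)$ is a unit modulo each prime dividing $n$, and hence modulo $n$. By hypothesis, $\zeta(J_n)+nc\in k^\times$ for some $c\in k$. Take $\zeta(G_n)=c$. Then (iii) holds. ∎

For a perfect field of positive characteristic, sufficiency in (a) can also be derived from Lemma 1 and Kuhn's classification of split free Hopf algebras [Ku], which builds on work of Goerss, Lannes and Morel.

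**Proof of (b).** Let $K=k\otimes\mathbb Q$, and work in the commutative Hopf algebra $K[Y_1,Y_2,\dots]$, completed by degree. Algebra maps $\zeta:\Lambda_F\to K$ correspond to the group-like elements $T=\sum_\lambda\zeta(m_\lambda)Y_\lambda$.

Write $\log_FY(t)=\sum L_nt^n$. Each $L_n$ is primitive and equals $Y_n$ plus a polynomial in $Y_1,\dots,Y_{n-1}$. So the $L_n$ are polynomial generators. Since $K$ is a $\mathbb Q$-algebra, the primitive elements of degree $n$ are exactly the multiples of $L_n$. The group-like elements are therefore exactly
$$T=\exp\Big(\sum_nc_nL_n\Big),\qquad c_n\in K,$$
and comparing coefficients of $Y_n$ gives $c_n=\zeta(X_n)$.

It remains to decide when $T$ has coefficients in $k$. Define $z_1,z_2,\dots$ by
$$Y(t)=z_1t+_Fz_2t^2+_Fz_3t^3+_F\cdots .$$
This is a unitriangular change of homogeneous polynomial generators over $k$. Taking $\log_F$ gives $L_n=\sum_{dm=n}\omega_mz_d^m/m$. Hence
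$$T=\prod_{d\ge1}\exp\Big(\sum_{m\ge1}c_{dm}\,\omega_m\frac{z_d^m}{m}\Big).$$
The factors involve distinct variables and have constant term $1$. So $T$ has coefficients in $k$ if and only if every factor does. Lemma 3 finishes the proof. ∎

**Proof of (c).** The $\omega_m$ are integers, since $\log_F'(x)=1/(\partial_yF)(x,0)$. We use Dwork's lemma [H78, §17]: for integers $b_m$, the series $\exp(\sum b_mx^m/m)$ lies in $\mathbb Z[[x]]$ if and only if $b_{pm}\equiv b_m \pmod{p^{\operatorname{ord}_p(m)+1}}$ for all primes $p$ and all $m$.

So the condition in (b) asks for signs $c_n$ with
$$\omega_{pm}\equiv c_{dm}\,c_{pdm}\,\omega_m\pmod{p^{\operatorname{ord}_p(m)+1}}\qquad\text{for all }p,d,m.$$
Given the $\varepsilon_p$, the signs $c_n=\prod_p\varepsilon_p^{\operatorname{ord}_p(n)}$ work.

Conversely, given the $c_n$, let $\varepsilon_p$ be a value that $c_{N!}\,c_{p\cdot N!}$ takes for infinitely many $N$. For any $m$, choose such an $N\ge m$ and put $d=N!/m$. This gives the congruence in (c). ∎

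## 5. Proof of Theorem C

**When $F_{a,b}$ is ordinary.** Work over $\mathbb F_p[r,s]$ with $a=r+s$ and $b=rs$. The series
$$\varphi(x)=\frac{1+rx}{1+sx}=1+(r-s)x+\cdots$$
satisfies $\varphi(F_{a,b}(x,y))=\varphi(x)\varphi(y)$. Comparing coefficients of $x^p$ in $\varphi([p](x))=\varphi(x)^p$ gives $h_p=(r-s)^{p-1}$. Thus $h_p^2=D^{p-1}$ in $\mathbb F_p[a,b]$, which proves the first assertion.

For $F_{0,1}$ we have $D=-4$. So by Theorem A, an $F_{0,1}$-basis can exist only if $2\in k^\times$.

**A palindromic factorisation.** From now on let $2D\in k^\times$. We iterate a symmetric form of the even–odd factorisation of characters from [ABS].

Over any $k$-algebra, a series in $t$ with constant term $1$ has a unique square root with constant term $1$. By uniqueness, square roots commute with algebra maps, and the square root of a group-like series is group-like.

For a series $A$ with constant term $1$, write $\bar A(t)=A(-t)$ and put
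$$Z=(A\bar A)^{1/2}\bar A^{-1},\qquad O=Z^{1/2},\qquad E=O^{-1}AO^{-1}.\tag{5}$$
The equation $Z\bar AZ=A$ is equivalent to $(Z\bar A)^2=A\bar A$, so $Z$ is its unique solution with constant term $1$. Replacing $t$ by $-t$ shows that $\bar Z^{-1}$ is also a solution. Hence $\bar Z=Z^{-1}$ and $\bar O=O^{-1}$. It follows that
$$\bar E=O\bar AO=O^{-1}(Z\bar AZ)O^{-1}=E,$$
so $E$ is a series in $t^2$.

Start with $\sigma_0=\sigma\in\mathrm{NSym}[[t]]$ and apply (5) repeatedly. We obtain group-like series with
$$\sigma_j(t)=O_j(t)\,\sigma_{j+1}(t^2)\,O_j(t),\qquad O_j(-t)=O_j(t)^{-1}.$$
The coefficient of $t^m$ in $\sigma_j$ and in $O_j$ is homogeneous of degree $2^jm$. Modulo $\mathrm{NSym}_+^2$, multiplying such series adds their nonconstant parts. So (5) gives, by induction,
$$\sigma_j\equiv1+\sum_{m\ge1}S_{2^jm}t^m,\qquad O_j\equiv1+\tfrac12\sum_{m\text{ odd}}S_{2^jm}t^m .$$

**The twist.** Let $\rho$ be an indeterminate. Define $T$ as the $t$-adic limit of the finite palindromic products
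$$T=O_0(\rho t)\,O_1(\rho t^2)\,O_2(\rho t^4)\cdots O_2(\rho t^4)\,O_1(\rho t^2)\,O_0(\rho t).\tag{6}$$
It is group-like, and its coefficient of $t^n$ has degree $n$. It equals $1$ at $\rho=0$ and $\sigma$ at $\rho=1$.

Replacing $\rho$ by $-\rho$ inverts each factor. Since the product is palindromic, it inverts $T$. Therefore
$$U=\rho^{-1}(T-1)(T+1)^{-1}$$
has coefficients that are polynomials in $\rho^2$.

Write $U'=U\otimes1$ and $U''=1\otimes U$. From $T=(1+\rho U)/(1-\rho U)$ and $\Delta T=T\otimes T$ we get
$$\Delta U=\frac{U'+U''}{1+\rho^2U'U''}.$$

Now specialise $\rho^2$ to $e=D/4$, and define $W_n\in\mathrm{NSym}$ by
$$W=\sum_{n\ge1}W_nt^n=\frac{U}{1-aU/2}.\tag{7}$$
Then $U=u(W)$, where $u(x)=x/(1+ax/2)$. We have the identity
$$u(F_{a,b}(x,y))=\frac{x+y+axy}{1+\frac a2(x+y)+(\frac{a^2}2-b)xy}=\frac{u(x)+u(y)}{1+e\,u(x)u(y)} .$$
It gives $\Delta W=F_{a,b}(W\otimes1,1\otimes W)$.

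If $m$ is the odd part of $n$, then
$$W_n\equiv\tfrac12\,e^{(m-1)/2}S_n\pmod{\mathrm{NSym}_+^2},$$
and this coefficient is a unit. So $Y_n\mapsto W_n$ is a graded Hopf isomorphism $N_{F_{a,b}}\to\mathrm{NSym}$. The basis $(B_\alpha)$ of QSym dual to the products $W_\alpha=W_{\alpha_1}\cdots W_{\alpha_\ell}$ is therefore a Hopf $F_{a,b}$-basis.

**The two specialisations.** Put $y(t)=\sum_{n\ge1} y_nt^n$. Define an algebra map $\pi:\mathrm{NSym}\to k\langle y_1,y_2,\dots\rangle$ by
$$\pi(\sigma)=\frac{1+y}{1-y}=1+2y+2y^2+\cdots .$$
The coefficient of $y_\alpha$ in $\pi(S_\beta)$ is $2^{\ell(\beta)}$ if $\beta$ coarsens $\alpha$, and $0$ otherwise. Thus
$$\pi(f)=\sum_\alpha\langle\eta_\alpha,f\rangle\,y_\alpha\qquad\text{for all }f\in\mathrm{NSym}.\tag{8}$$

For $(a,b)=(0,-1)$ we may take $\rho=1$. Then $W=(\sigma-1)/(\sigma+1)$, so $\pi(W)=y$. By (8), $B_\alpha=\eta_\alpha$.

For $(a,b)=(0,1)$, let $\pi'$ be $\pi$ followed by setting $y_n=0$ for all even $n$. Then $\pi'(\bar\sigma)=\pi'(\sigma)^{-1}$. By (5), $\pi'(O_0)^2=\pi'(\sigma)$ and $\pi'(\sigma_1)=1$. Hence $\pi'(O_j)=1$ for $j\ge1$, and so
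$$\pi'(T)=\pi'(\sigma)(\rho t),\qquad \pi'(U)=\sum_{n\text{ odd}}\rho^{n-1}y_nt^n .$$

Here $\rho^2=e=-1$ and $W=U$. So $\pi'(W_n)$ is $(-1)^{(n-1)/2}y_n$ for odd $n$, and $0$ for even $n$. If all parts of $\alpha$ are odd, (8) now gives
$$\langle\eta_\alpha,W_\beta\rangle=(-1)^{(|\alpha|-\ell(\alpha))/2}\,\delta_{\alpha\beta}\qquad\text{for every composition }\beta .$$
This is the stated formula for $B_\alpha$. ∎

## 6. Proof of Theorem D

Let $V_j$ be the set of $p^j$-th powers in $Q_F$. Since $k$ is perfect, $V_j$ is a subalgebra, spanned by the elements $X_\alpha^{p^j}$. Let $H_j(t)$ be its Hilbert series, with all degrees divided by $p^j$. We compute $H_j$ in two ways.

**First computation.** If $h=\infty$ and $j\ge1$, then Lemma 1 gives $H_j=1$. Otherwise put $m=p^{(h-1)j}$. Iterating Lemma 1 gives
$$X_\alpha^{p^j}=\psi_{p^j}\Phi_gX_\alpha .$$
Here $g$ is a composite of $j$ series, each obtained from $v$ by raising its coefficients to a power of $p$. Since $[p](x)=v(x^p)$, the series $g$ has order $m$.

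By transposition, $H_j$ is the Hilbert series of the subalgebra of $N_F$ generated by the coefficients of $g(Y(t))$. The coefficient of $t^n$ vanishes for $n<m$.

Order words by length and then lexicographically. This order is compatible with concatenation. For $n\ge m$, the smallest word in the coefficient of $t^n$ is $Y_1^{m-1}Y_{n-m+1}$. These words are distinct and have the same length. So distinct ordered products of the coefficients have distinct smallest words, and are linearly independent.

Thus $H_j$ counts the compositions with all parts at least $m$. By Lyndon factorisation, in all cases
$$H_j(t)=\prod_n(1-t^n)^{-\lambda_j(n)}=\prod_n\Big(\frac{1-t^{pn}}{1-t^n}\Big)^{\mu_j(n)}.\tag{9}$$

**Second computation.** We use Borel's theorem [MM, Theorem 7.11], with degrees doubled. It says that a connected graded commutative Hopf algebra of finite type over a perfect field of characteristic $p$ is, as an algebra, of the form $\bigotimes_ik[x_i]/(x_i^{p^{e_i}})$ with $1\le e_i\le\infty$.

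Apply this to $Q_F$ and write $d_i=\deg x_i$. Then
$$H_j(t)=\prod_i\ \prod_{0\le s<e_i-j}\frac{1-t^{p^{s+1}d_i}}{1-t^{p^sd_i}} .$$

The exponents in a product of the form (9) are unique, by induction on $n$. Therefore
$$\mu_j(n)=\#\{(i,s):\ p^sd_i=n,\ 0\le s<e_i-j\}.$$
The pairs with $s\ge1$ number $\mu_{j+1}(n/p)$. The pairs with $s=0$ correspond to the generators of degree $n$ with $e_i>j$. This proves the formula in the theorem, so $h$ determines the graded algebra.

Conversely, the graded algebra determines $H_1$. This series is $1+t^{p^{h-1}}+\cdots$ for finite $h$, and $1$ for $h=\infty$. So it determines $h$. ∎

## 7. Examples

An isomorphism $g:F\to F'$ satisfies $g\circ[p]_F=[p]_{F'}\circ g$. Hence $h_p(F)\equiv g_1^{p-1}h_p(F')\pmod p$. When $k/pk=\mathbb F_p$, the class of $h_p$ is therefore an isomorphism invariant. It equals $1$ for every law that has a basis of the form (2).

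**The sign-free rule.** Over $\mathbb Z[1/2]$, the law $F_{0,1}$ has $h_3\equiv D\equiv-1\pmod3$. So no basis of the form (2) obeys the sign-free rule. Theorem C nevertheless gives a Hopf basis that does.

**A continuum of laws over $\mathbb Z$.** Let $\chi$ be a completely multiplicative integer-valued function, and put $f(x)=\sum\chi(m)x^m/m$. For every prime $p$,
$$f(x)-\frac{\chi(p)}pf(x^p)\in\mathbb Z_{(p)}[[x]].$$
By the functional equation lemma [H78, §2], this implies that $F_\chi=f^{-1}(f(x)+f(y))$ is a formal group law over $\mathbb Z$.

Differentiating $f([p](x))=pf(x)$ and using Lemma 1 gives
$$[p]'(x)/p=f'(x)/f'([p](x))\equiv f'(x)\pmod{p,\,x^p}.$$
Comparing coefficients of $x^{p-1}$, we get $h_p\equiv\chi(p)\pmod p$.

Take $\chi(2)=1$ and choose $\chi(p)=\pm1$ arbitrarily for odd $p$. The resulting laws are pairwise non-isomorphic over $\mathbb Z$. By Theorem B(c), each has a Hopf basis of QSym over $\mathbb Z$. Only for $\chi\equiv1$ can such a basis have the form (2).

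**The coproduct is a real constraint.** Take $\chi(2)=3$ and $\chi(p)=1$ for odd $p$. Then $F_\chi$ is ordinary over $\mathbb Z$, so it has an $F_\chi$-basis by Theorem A. It has no Hopf $F_\chi$-basis, because the congruence in Theorem B(c) for $p=2$ and $m=4$ would read $27\equiv\pm9\pmod8$.
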